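\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Sharp asymptotics for a dynamic\\ one-dimensional interface above a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider the symmetric corner-flip dynamics of an infinite line that starts
flat against a hard wall. Dunlop, Ferrari and Fontes placed its mean height
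between constant multiples of $t^{1/4}$ and $t^{1/4}\log t$. We prove that
\[
\E\xi_t(0)\sim\gamma\,t^{1/4},\qquad \P(\xi_t(0)=0)\sim2\gamma\,t^{-3/4},
\]
where $\gamma\in(1.06,1.56)$ is given by a variational formula. All moments of
$t^{-1/4}\xi_t(0)$ converge, so the logarithmic correction suggested by
simulations does not exist. We also obtain a local limit theorem valid down to
the wall, and convergence of the whole interface to the reflected stochastic
heat equation on $\R$, from general initial profiles. The main step is to write
the push of the wall as the value of an optimal stopping problem.

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$ and let
\[
\X=\{\xi\in\N^\Z:\ |\xi(x+1)-\xi(x)|=1\text{ for all }x,\ \xi(0)\text{ even}\}
\]
be the set of lattice paths above a wall. Write
$\Delta\xi(x)=\xi(x+1)+\xi(x-1)-2\xi(x)$, and let $\xi^x$ be the path obtained
by adding $\Delta\xi(x)$ to the height at $x$. The \emph{wall process} $\xi_t$
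has generator
\begin{equation}\label{gen}
\cL f(\xi)=\frac12\sum_{x\in\Z}\one\{\xi^x\in\X\}\,[f(\xi^x)-f(\xi)].
\end{equation}
Thus each corner flips at rate $\frac12$, unless the flip would take it to
height $-1$. The lowest element of $\X$ is the \emph{flat configuration}
$\xi(x)=x\bmod 2$.

For the flat initial condition, Dunlop, Ferrari and Fontes (2002) proved that
\[
c_1t^{1/4}\le\E\xi_t(0)\le c_2t^{1/4}\log t
\]
for large $t$. Their simulations suggested that $\E\xi_t(0)^2$ grows like
$t^{1/2}\log t$. Our main theorem gives the exact asymptotics and shows that
there is no logarithm.

\begin{thm}\label{main}
Start the wall process from the flat configuration. As $t\to\infty$,
$t^{-1/4}\xi_t(0)$ converges in law to the random variable $U$ defined in
\eqref{U} below, and $t^{-p/4}\,\E\xi_t(0)^p\to\E U^p<\infty$ for every $p>0$.
In particular,
\begin{equation}\label{mean}
\lim_{t\to\infty}t^{-1/4}\,\E\xi_t(0)=\gamma:=\E U .
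\end{equation}
The constant satisfies
\begin{equation}\label{bounds}
\frac3{2\sqrt2}\le\gamma\le\frac23(3\pi^2)^{1/4}.
\end{equation}
\end{thm}

To describe the limit, let $W$ be a space-time white noise and $g_t$ the
centered Gaussian density of variance $t$. Given a continuous $u_0\ge0$ of at
most exponential growth, put
\[
w(t,x)=\int_0^t\!\!\int_\R g_{t-s}(x-y)\,W(ds,dy),\qquad
v(t,x)=(g_t*u_0)(x)+w(t,x).
\]
By a solution of the \emph{reflected stochastic heat equation}
\begin{equation}\label{rshe}
\partial_tu=\tfrac12\partial_x^2u+\dot W+\eta,\qquad u(0,\cdot)=u_0,
\end{equation}
we mean a continuous function $u\ge0$ on $[0,\infty)\times\R$ with this initial
value and the following two properties. On each strip $[0,T]\times\R$ it is
bounded by $Ae^{A|x|}$ for some $A$. The distribution
$\eta=(\partial_t-\frac12\partial_x^2)(u-v)$ on $(0,\infty)\times\R$ is a
nonnegative measure carried by $\{u=0\}$.

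Let $B$ be a standard Brownian motion from $0$, and let $\bE$ denote
expectation over $B$ with the noise held fixed. With $v^-=\max(-v,0)$, set
\begin{equation}\label{formula}
u(t,x)=v(t,x)+\sup_{\tau\le t}\bE\big[v^-(t-\tau,x+B_\tau)\big],
\end{equation}
the supremum being over stopping times of $B$. The variable $U$ is $u(1,0)$ for
$u_0=0$:
\begin{equation}\label{U}
U=w(1,0)+\sup_{\tau\le1}\bE\big[w^-(1-\tau,B_\tau)\big].
\end{equation}
So $\gamma$ is the expectation of the last supremum.

\begin{thm}\label{inv}
For $\e\in(0,1]$ let $\xi^\e_t$ be a wall process with deterministic initial
configuration, and let
$u^\e(t,x)=\e^{1/2}\xi^\e_{t/\e^2}(\lfloor x/\e\rfloor)$. Assume that
$u^\e(0,\cdot)$ converges locally uniformly to a continuous function $u_0$, and
that $u^\e(0,x)\le Ae^{A|x|}$ with $A$ independent of $\e$. Then almost surely
\eqref{formula} is the unique solution of \eqref{rshe}, and $u^\e$ converges to
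it in law. More precisely, along any sequence $\e\to0$ the processes can be
coupled so that almost surely $u^\e\to u$ uniformly on compact subsets of
$[0,\infty)\times\R$.
\end{thm}

The next result describes the law of the height at the level of the lattice,
including the probability of touching the wall.

\begin{thm}\label{llt}
The variable $U$ has density $s^2\psi(s)$, $s\ge0$, where $\psi$ is continuous,
strictly positive and nonincreasing, and $\psi(0)=\gamma$. For the flat initial
condition,
\begin{equation}\label{local}
\lim_{t\to\infty}\ \sup_{k\in2\N}\
\Big|\frac{t^{3/4}\,\P(\xi_t(0)=k)}{2(k+1)^2}-\psi(kt^{-1/4})\Big|=0 .
\end{equation}
In particular $\P(\xi_t(0)=k)\sim2\gamma(k+1)^2t^{-3/4}$ for each fixed even
$k$.
\end{thm}

This confirms the quadratic vanishing of the density that Dunlop, Ferrari and
Fontes observed numerically. It also shows that the fraction of sites at height
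zero has order $t^{-3/4}$, and not the order $t^{-1/2}$ reported there. We do
not obtain a closed form for $\gamma$, nor a rate of convergence in
\eqref{mean}.

The exponent $1/4$ goes back to a scaling argument of Lipowsky (1985). Dynamic
entropic repulsion in models with continuous heights was studied by Ferrari,
Fontes, Niederhauser and Vachkovskaia (2004) and by Deuschel and Nishikawa
(2007). We know of no earlier improvement of the bound $t^{1/4}\log t$ for the
process \eqref{gen}.

Equation \eqref{rshe} was introduced on an interval by Nualart and Pardoux
(1992) and studied on the line by Otobe (2002). Funaki and Olla (2001) derived
it from a $\nabla\phi$ model in equilibrium. The results closest to Theorem
\ref{inv} are those of Etheridge and Labb\'e (2015) for corner flips on an
interval, and of Faug\`ere and Labb\'e (2025) on the half-line; see also
Labb\'e, Laslier, Toninelli and Zambotti (2024). These works start the
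interface from an invariant measure and rely on stationarity. On $\Z$ the
height tends to infinity, so there is no stationary regime to start from.
The identity $\psi(0)=\gamma$ is a counterpart of the occupation formula of
Zambotti (2004) for the reflection measure on an interval; we do not use that
formula.

Our strategy is to subtract from $\xi_t$ the solution of the discrete heat
equation driven by the martingales of the wall process itself. The jump rates
are bounded, so this solution can be estimated with no information on the law
of $\xi_t$. What remains is, up to an error of one lattice unit, the value of
an optimal stopping problem. Subtracting the linear solution to obtain an
obstacle problem is the device of Nualart and Pardoux, and Zhang (2016) used it
for lattice approximations driven by Brownian motions. The link between
obstacle problems and optimal stopping is classical; see Bensoussan and Lions
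(1982). An exact identity for the square of the height then shows that the
noise becomes white. For Theorem \ref{llt} we use the censoring inequality of
Peres and Winkler (2013) and a smoothing argument of Fournier and Printems
(2010).

Section \ref{s:noise} contains the estimates on the noise, and Section
\ref{s:stop} the stopping problem. In Section \ref{s:conv} we prove Theorem
\ref{inv} and the convergence in Theorem \ref{main}. Theorem \ref{llt} is
proved in Section \ref{s:contact}, and the bounds \eqref{bounds} in Section
\ref{s:const}.

\section{The noise of the wall process}\label{s:noise}

In this section the initial configuration is an arbitrary element of $\X$, and
no constant depends on it.

\paragraph{Graphical construction.}
Take independent Poisson processes $N^+(x)$ and $N^-(x)$, $x\in\Z$, of rate
$\frac12$. At a mark of $N^+(x)$ give the height at $x$ the largest value that
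keeps the path in $\X$; at a mark of $N^-(x)$ give it the smallest. In a
bounded time interval infinitely many sites on each side of the origin carry no
mark, so this defines a process, and its generator is \eqref{gen}. Both updates
are monotone. Hence processes that use the same marks stay ordered, that is,
the dynamics is \emph{attractive}. The bound
$\xi_t(x)\le\xi_0(0)+2N_t^+(0)+|x|$ justifies the sums and expectations below.

\paragraph{Two identities.}
Define
\[
\beta_x(\xi)=\one\{\xi(x-1)=\xi(x+1)=0\},\qquad
c_x(\xi)=\one\{\Delta\xi(x)\ne0\}-\beta_x(\xi).
\]
So $\beta_x$ indicates a corner blocked by the wall, and $c_x$ a corner that is
free to flip. A blocked corner has $\xi(x)=1$ and $\Delta\xi(x)=-2$. Therefore
\begin{equation}\label{lin}
\cL\,\xi(x)=\tfrac12\Delta\xi(x)+\beta_x(\xi).
\end{equation}
Next let $q(x)=(\xi(x)-1)^2$. Since the steps are $\pm1$, we have
$\frac12\Delta q(x)=(\xi(x)-1)\Delta\xi(x)+1$. Also
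$\cL q(x)=c_x[(\xi(x)-1)\Delta\xi(x)+2]$, and $(\xi(x)-1)\Delta\xi(x)=0$
whenever $c_x=0$. Thus
\begin{equation}\label{quad}
\cL\,q(x)-\tfrac12\Delta q(x)=2c_x(\xi)-1 .
\end{equation}

\paragraph{Martingales.}
By \eqref{lin},
\[
M_t(x)=\xi_t(x)-\xi_0(x)-\int_0^t\big(\tfrac12\Delta\xi_s(x)+\beta_x(\xi_s)\big)\,ds
\]
is a martingale. It jumps by $\Delta\xi_{s-}(x)=\pm2$ at rate
$\frac12c_x(\xi_s)$, and different sites have no common jumps. For a
deterministic function $h$ on $[0,t]\times\Z$ write
$M(h)=\sum_y\int h(s,y)\,dM_s(y)$ and $\|h\|_2^2=\sum_y\int h(s,y)^2ds$. Then
\begin{equation}\label{iso}
\E M(h)^2=\E\sum_y\int 2c_y(\xi_s)h(s,y)^2\,ds\le2\|h\|_2^2 .
\end{equation}
If $h$ is bounded and supported on finitely many sites, the exponential
martingale gives, for every complex $\lambda$,
\begin{equation}\label{expo}
\E\exp\Big(\lambda M(h)-\frac12\sum_y\int c_y(\xi_s)\,
\Phi\big(\lambda h(s,y)\Delta\xi_s(y)\big)\,ds\Big)=1,
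\end{equation}
where $\Phi(r)=e^r-1-r$. Take $\lambda=\pm(\|h\|_2+\|h\|_\infty)^{-1}$ and use
$\Phi(r)\le2r^2$ for $|r|\le2$. We get $\E e^{\lambda M(h)}\le e^4$, and so
\begin{equation}\label{lp}
\|M(h)\|_{L^p}\le C_p(\|h\|_2+\|h\|_\infty),\qquad p\ge1 .
\end{equation}
By \eqref{iso} and Fatou's lemma, \eqref{lp} holds without the restriction on
the support.

\paragraph{Decomposition.}
Let $X$ be the rate one simple random walk from $0$, with generator
$\frac12\Delta$, kernel $p_t$ and semigroup $P_t$. We use $\bE$ also for
expectation over $X$. Define
\[
Z_t(x)=\int_0^t\sum_yp_{t-s}(x-y)\beta_y(\xi_s)\,ds,\qquad
V_t=\xi_t-Z_t,\qquad \Gamma_t=V_t-P_t\xi_0 .
\]
Then $\Gamma_0=0$ and $d\Gamma_t=\frac12\Delta\Gamma_t\,dt+dM_t$. By variation
of constants,
\begin{equation}\label{mild}
\Gamma_t(x)=\sum_y\int_0^tp_{t-s}(x-y)\,dM_s(y).
\end{equation}
We rescale $Z$, $V$ and $\Gamma$ as $\xi$ was rescaled in Theorem \ref{inv},
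and call the results $z^\e$, $v^\e$ and $w^\e$. Let $\bar w^\e$ be the bilinear
interpolation of the values of $w^\e$ on $\e^2\N\times\e\Z$. For a function $f$
on $[0,\infty)\times\R$ put
\[
|f|_T=\sup_{t\le T,\ x\in\R}\frac{|f(t,x)|}{1+x^2}.
\]
Let $\cC$ be the space of continuous $f$ such that
$\sup_{t\le T}|f(t,x)|=o(x^2)$ as $|x|\to\infty$, for every $T$. With the
seminorms $|\cdot|_T$ it is a Polish space.

\begin{lemma}\label{tight}
The family $(\bar w^\e)_{\e\le1}$ is tight in $\cC$. For all $T$ and $p$,
\[
\sup_{\e\le1}\E|w^\e|_T^p<\infty,\qquad
\lim_{\e\to0}\E|w^\e-\bar w^\e|_T^p=0 .
\]
\end{lemma}

\proof
We may assume $p>8$. By \eqref{mild}, $\Gamma_t(x)-\Gamma_{t'}(x')=M(h)$ with
$h(s,y)=p_{t-s}(x-y)-p_{t'-s}(x'-y)$, where $p_r=0$ for $r<0$. Here
$\|h\|_\infty\le1$. The Fourier transform of $p_r$ is $e^{-r(1-\cos\theta)}$,
so Plancherel's identity gives
\begin{align*}
\|h\|_2^2&\le C\int_{-\pi}^\pi\theta^{-2}
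\min\big\{1,\theta^2(|t-t'|+|x-x'|^2)\big\}\,d\theta\\
&\le C\big(|t-t'|^{1/2}+|x-x'|\big).
\end{align*}
By \eqref{lp},
\begin{equation}\label{incr}
\|\Gamma_t(x)-\Gamma_{t'}(x')\|_{L^p}\le C_p\big(1+|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\end{equation}
For integer times and sites the term $1$ can be dropped. After rescaling and
interpolating we obtain, for all real arguments,
\[
\|\bar w^\e(t,x)-\bar w^\e(t',x')\|_{L^p}\le C_p\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).
\]
Let $R_j=[0,T]\times[j,j+1]$. Since $\bar w^\e(0,\cdot)=0$, Kolmogorov's
criterion bounds in $L^p$ both the supremum and a H\"older norm of $\bar w^\e$
on $R_j$, uniformly in $j$ and $\e$. As $\sum_j(1+j^2)^{-1}<\infty$, this gives
tightness in $\cC$ and a uniform $L^p$ bound on $|\bar w^\e|_T$.

For an integer $n$, the equation for $\Gamma$ gives
\[
\sup_{n\le t\le n+1}|\Gamma_t(x)-\Gamma_n(x)|\le
\frac12\int_n^{n+1}|\Delta\Gamma_s(x)|\,ds+\sup_{n\le t\le n+1}|M_t(x)-M_n(x)|.
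\]
The integral is bounded in $L^p$ by \eqref{incr}. The last term is at most one
plus twice the number of marks at $x$ during $[n,n+1]$. Together with
\eqref{incr}, this shows that the supremum of $|w^\e-\bar w^\e|$ over one cell
of the grid has $L^p$ norm at most $C\e^{1/2}$. Since $R_j$ meets $O(\e^{-3})$
cells, the supremum over $R_j$ has $L^p$ norm at most $C\e^{1/2-3/p}$. Summing
over $j$ with the weights $(1+j^2)^{-1}$ completes the proof.
\qed

\section{The wall and optimal stopping}\label{s:stop}

The push $Z$ of the wall is determined by $V$, up to one lattice unit.

\begin{lemma}\label{stop}
Almost surely, for all $t\ge0$ and $x\in\Z$,
\[
0\le Z_t(x)-\sup_{\tau\le t}\bE\big[V^-_{t-\tau}(x+X_\tau)\big]\le1,
\]
where $\tau$ ranges over the stopping times of $X$.
\end{lemma}

\proof
Fix the trajectory of the wall process, and put $Y_s=x+X_s$. By definition,
$Z_t(x)=\bE\int_0^t\beta_{Y_s}(\xi_{t-s})\,ds$. The strong Markov property
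gives, for every stopping time $\tau\le t$,
\begin{equation}\label{dyn}
Z_t(x)=\bE\Big[Z_{t-\tau}(Y_\tau)+\int_0^\tau\beta_{Y_s}(\xi_{t-s})\,ds\Big].
\end{equation}
We have $Z\ge0$ and $Z=\xi-V\ge-V$. So $Z\ge V^-$, and \eqref{dyn} proves the
lower bound.

For the upper bound take
$\tau=t\wedge\inf\{s\in[0,t]:\beta_{Y_s}(\xi_{t-s})=1\}$. The integral in
\eqref{dyn} vanishes. On $\{\tau=t\}$ we have $Z_{t-\tau}(Y_\tau)=0$. On
$\{\tau<t\}$ the site $Y_\tau$ is a blocked corner at time $t-\tau$ or
immediately before that time. The height at a blocked corner cannot jump, so in
both cases $\xi_{t-\tau}(Y_\tau)=1$. Hence
$Z_{t-\tau}(Y_\tau)=1-V_{t-\tau}(Y_\tau)\le1+V^-_{t-\tau}(Y_\tau)$.
\qed

Let $X^\e_s=\e X_{s/\e^2}$ for $\e>0$, and $X^0=B$. Define
\[
S^\e f(t,x)=\sup_{\tau\le t}\bE\big[f(t-\tau,x+X^\e_\tau)\big],\qquad \e\ge0 .
\]
Since $\bE(x+X^\e_\tau)^2=x^2+\bE\tau$, for $t\le T$ we have
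\begin{equation}\label{lip}
|S^\e f(t,x)-S^\e f'(t,x)|\le(1+x^2+T)\,|f-f'|_T .
\end{equation}
In rescaled form, Lemma \ref{stop} reads
\begin{equation}\label{rep}
0\le u^\e-v^\e-S^\e\big[(v^\e)^-\big]\le\e^{1/2}.
\end{equation}
Here $v^\e=a^\e+w^\e$ with $a^\e(t,x)=\bE\,u^\e(0,x+X^\e_t)\ge0$. In particular
$(v^\e)^-\le|w^\e|$.

\begin{lemma}\label{moments}
Under the assumptions of Theorem \ref{inv}, for every $p$ the moment
$\E u^\e(t,x)^p$ is bounded uniformly in $\e\le1$ and in $(t,x)$ in compact
sets.
\end{lemma}

\proof
By \eqref{lip} and \eqref{rep}, for $t\le T$,
\[
u^\e(t,x)\le a^\e(t,x)+\e^{1/2}+2(1+x^2+T)\,|w^\e|_T .
\]
The exponential moments
$\bE e^{\lambda X^\e_t}=\exp(t\e^{-2}(\cosh\lambda\e-1))$ are bounded in $\e$,
so $a^\e$ is bounded on compact sets uniformly in $\e$. Now apply Lemma
\ref{tight}.
\qed

For the flat initial condition and $\e=t^{-1/2}$, the lemma already gives
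$\E\xi_t(0)^p\le C_pt^{p/4}$ for $t\ge1$. To find the limit we need the
stability of the stopping problem.

\begin{lemma}\label{cont}
Let $f\in\cC$, and let $f^\e$ be measurable functions with $|f^\e-f|_T\to0$ for
every $T$. Then $S^0f$ is continuous and $S^\e f^\e\to S^0f$ locally uniformly.
\end{lemma}

\proof
Fix $T$. Bounded Lipschitz functions are dense in $\cC$ for $|\cdot|_T$. By
\eqref{lip} we may therefore assume that $f^\e=f$, and that $f$ is bounded and
$K$-Lipschitz in each variable.

Let $t\le T$, and round $\tau$ up to the next multiple $\tau'$ of $t/N$. Since
$\bE(X^\e_{\tau'}-X^\e_\tau)^2\le T/N$, restricting the supremum to such times
changes $S^\e f(t,x)$ by at most $K(T/N+\sqrt{T/N})$, for every $\e\ge0$. The
restricted supremum is $Q^\e_N(x)$, where $Q^\e_0=f(0,\cdot)$ and
\[
Q^\e_i(x)=\max\big\{f(it/N,x),\ \bE\,Q^\e_{i-1}(x+X^\e_{t/N})\big\}.
\]
Each $Q_i^\e$ is $K$-Lipschitz. By induction, $|Q^\e_N-Q^0_N|\le NKd_\e$, where
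$d_\e$ is the supremum over $s\le T$ of the Wasserstein distance of order one
between the laws of $X^\e_s$ and $B_s$. The central limit theorem and the bound
on second moments give $d_\e\to0$. Letting $\e\to0$ and then $N\to\infty$
proves the convergence. Finally $Q^0_N(x)$ is continuous in $(t,x)$ and tends
uniformly to $S^0f$.
\qed

\section{Convergence to the reflected equation}\label{s:conv}

We now work under the assumptions of Theorem \ref{inv}, and write $\xi_t$ for
$\xi^\e_t$.

\begin{lemma}\label{white}
As $\e\to0$, $\bar w^\e$ converges in law to $w$ in $\cC$.
\end{lemma}

\proof
By Lemma \ref{tight} it suffices to prove that the finite-dimensional
distributions of $w^\e$ converge. For $h\in L^2([0,\infty)\times\R)$ put
\[
h_\e(s,y)=\e^{-1}\int_{\e y}^{\e y+\e}h(\e^2s,r)\,dr,\qquad
I^\e(h)=\e^{3/2}M(h_\e).
\]
By \eqref{iso}, $\E I^\e(h)^2\le2\|h\|_{L^2}^2$.

Suppose first that $h$ is smooth with compact support in $(0,\infty)\times\R$,
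and let $\chi=h_\e^2$. The bracket of $I^\e(h)$ is
\[
K^\e=\e^3\sum_y\int\chi(s,y)\,2c_y(\xi_s)\,ds .
\]
Let $q_s(y)=(\xi_s(y)-1)^2$, and let $M'_s(y)$ be its martingale part. Insert
\eqref{quad} and integrate by parts in time and space:
\[
K^\e-\e^3\sum_y\int\chi\,ds=
-\e^3\sum_y\int\big(\partial_s\chi+\tfrac12\Delta\chi\big)q_s(y)\,ds
-\e^3\sum_y\int\chi\,dM'_s(y).
\]
These sums and integrals extend over a region of volume $O(\e^{-3})$. In that
region $\partial_s\chi$ and $\Delta\chi$ are $O(\e^2)$, and
$\E q_s(y)=O(\e^{-1})$ by Lemma \ref{moments}. So the first term on the right
is $O(\e)$ in $L^1$. The martingales $M'(y)$ are orthogonal, and their brackets
grow at rate at most $C(q_s(y)+1)$. So the second term has variance
$O(\e^6\cdot\e^{-3}\cdot\e^{-1})=O(\e^2)$. Hence $K^\e\to\|h\|_{L^2}^2$ in
probability.

For real $\lambda$, expanding $\Phi$ in \eqref{expo} gives
\[
\E\exp\big(i\lambda I^\e(h)+\tfrac12\lambda^2K^\e+O(\e^{3/2})\big)=1,
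\]
with a deterministic bound on the error. Since $K^\e$ is bounded, $I^\e(h)$
converges in law to a centered Gaussian of variance $\|h\|_{L^2}^2$. By the
$L^2$ bound on $I^\e$, the same is true of $I^\e(h^\e)$ whenever $h^\e\to h$ in
$L^2$, for any $h\in L^2$.

By \eqref{mild}, $w^\e(t,x)=I^\e(h^\e)$ with
\[
h^\e(s,r)=\e^{-1}p_{(t-s)/\e^2}\big(\lfloor x/\e\rfloor-\lfloor r/\e\rfloor\big)\one\{s<t\}.
\]
By the local central limit theorem, $h^\e(s,r)\to g_{t-s}(x-r)\one\{s<t\}$
pointwise. The squared norms $\int_0^t\e^{-1}p_{2s/\e^2}(0)\,ds$ converge to
$\int_0^tg_{2s}(0)\,ds$, because $p_r(0)\le Cr^{-1/2}$. So the convergence
holds in $L^2$. Taking linear combinations over finitely many points $(t,x)$
finishes the proof.
\qed

We include the usual maximum principle argument for uniqueness.

\begin{lemma}\label{uniq}
For a given $v$, equation \eqref{rshe} has at most one solution.
\end{lemma}

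\proof
Let $u$ and $u'$ be solutions, $d=u-u'$ and
$\cH=\partial_t-\frac12\partial_x^2$. Fix $T$, and choose $A>0$ with
$|d|\le Ae^{A|x|}$ on $[0,T]\times\R$. The function
$\Theta=e^{3A^2t}\cosh(2Ax)$ satisfies $\Theta\ge1$ and $\cH\Theta>0$.

Suppose that $d>\delta\Theta$ somewhere in this strip, with $\delta>0$. The set
$K=\{t\le T,\ d\ge\delta\Theta/2\}$ is compact. It lies in the open set
$\{t>0,\ d>0\}$, where $u>0$ and therefore $\cH d\le0$ as a distribution. Take
$R$ with $K\subset(0,T]\times(-R,R)$, and let $\tilde d$ be a sufficiently fine
mollification of $d$, extended by zero to $t<0$. Then $\cH\tilde d\le0$ on $K$.
The maximum of $\tilde d-\delta\Theta$ over $[0,T]\times[-R,R]$ is positive and
is attained in $K$. At such a point $\cH(\tilde d-\delta\Theta)\ge0$, a
contradiction. Letting $\delta\to0$ gives $u\le u'$, and the reverse inequality
follows by symmetry.
\qed

\noindent{\bf Proof of Theorem \ref{inv}.}
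Fix a sequence $\e\to0$. Apply Skorokhod's representation theorem to
$\bar w^\e$ together with the numbers $|w^\e-\bar w^\e|_T$, $T\in\N$, and then
sample each wall process conditionally on these variables. By Lemmas
\ref{tight} and \ref{white}, we obtain a coupling in which almost surely
$|w^\e-w|_T\to0$ for all $T$.

The central limit theorem and the exponential moments of $X^\e$ show that
$a^\e(t,x)\to(g_t*u_0)(x)$ locally uniformly. So $v^\e\to v$ locally uniformly.
Since $(v^\e)^-\le|w^\e|$ and $v^-\le|w|$, we have $v^-\in\cC$ and
$|(v^\e)^--v^-|_T\to0$. Lemma \ref{cont} and \eqref{rep} now give
\[
u^\e\to v+S^0(v^-)=u\qquad\text{locally uniformly}.
\]

The function $u$ is continuous and nonnegative, has initial value $u_0$, and
has the required growth by \eqref{lip}. Let
$\Delta_\e f(x)=\e^{-2}[f(x+\e)+f(x-\e)-2f(x)]$. By the definition of $Z$,
\[
(\partial_t-\tfrac12\Delta_\e)z^\e(t,x)=\e^{-3/2}\beta_{\lfloor x/\e\rfloor}(\xi_{t/\e^2}).
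\]
The right side is nonnegative and vanishes where $u^\e>\e^{1/2}$. The left side
converges to $(\partial_t-\frac12\partial_x^2)(u-v)$ as a distribution. This
limit is therefore a nonnegative measure that vanishes on $\{u>0\}$. So $u$
solves \eqref{rshe}, and it is the only solution by Lemma \ref{uniq}.
\qed

\noindent{\bf Proof of the convergence in Theorem \ref{main}.}
The flat configuration satisfies the assumptions of Theorem \ref{inv} with
$u_0=0$. For $\e=t^{-1/2}$ we have $u^\e(1,0)=t^{-1/4}\xi_t(0)$, which thus
converges in law to $U$. By Lemma \ref{moments} all moments converge. Also
$\gamma>0$, because $U\ge0$ and $U\ge w(1,0)$.
\qed

\section{Contacts with the wall}\label{s:contact}

From now on the initial condition is flat and $u_0=0$. We first show that $U$
has a regular density, following the method of Fournier and Printems (2010).

\begin{lemma}\label{dens}
The variable $U$ has a continuously differentiable density $\phi$ on $\R$.
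\end{lemma}

\proof
Translation invariance and scaling of $w$ and $B$ in \eqref{formula} give
$\E u(t,x)=\gamma t^{1/4}$. Let $z=u-w$ and $0<\delta\le1$. Write $U=Y+G+R$,
where
\begin{gather*}
Y=\bE\,u(1-\delta,B_\delta),\qquad G=w(1,0)-\bE\,w(1-\delta,B_\delta),\\
R=z(1,0)-\bE\,z(1-\delta,B_\delta).
\end{gather*}
By \eqref{formula}, $Y$ depends only on the noise up to time $1-\delta$. The
variable $G$ is independent of that noise, and is centered Gaussian with
variance $\int_0^\delta g_{2s}(0)\,ds=\sqrt{\delta/\pi}$. On the lattice
$Z_t\ge P_sZ_{t-s}$, so $R\ge0$ by passage to the limit and Fatou's lemma.
Finally
\[
\E R=\E U-\E Y=\gamma\big(1-(1-\delta)^{1/4}\big)\le\gamma\delta .
\]
Consequently
\[
|\E e^{i\lambda U}|\le\exp\big(-\tfrac12\lambda^2\sqrt{\delta/\pi}\big)+\gamma|\lambda|\delta .
\]
Taking $\delta=|\lambda|^{-7/2}$ shows that the characteristic function is
$O(|\lambda|^{-5/2})$, and Fourier inversion applies.
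\qed

\paragraph{Blocked corners.}
Let $m_0(t)=\E\xi_t(0)$, $m_1(t)=\E\xi_t(1)$ and
$b_t=\P(\xi_t(0)=\xi_t(2)=0)$. Only odd sites can be blocked, and the law of
$\xi_t$ is invariant under even shifts. So \eqref{lin} gives
\begin{equation}\label{ode}
m_0'=m_1-m_0,\qquad m_1'=m_0-m_1+b_t .
\end{equation}
Since $|m_1-m_0|\le1$, it follows from \eqref{mean} that
$\int_0^tb_s\,ds\sim2\gamma t^{1/4}$. The dynamics is attractive and starts
from the lowest configuration, so $\xi_t$ increases stochastically with $t$.
Hence $m_1-m_0=m_0'\ge0$, and $b_t$ is nonincreasing. Comparing $b_t$ with its
averages over $[(1-\delta)t,t]$ and $[t,(1+\delta)t]$ gives
\begin{equation}\label{bt}
b_t\sim\tfrac12\gamma\,t^{-3/4}.
\end{equation}

\paragraph{Counting paths.}
For even $j\le m$, with $m$ even, the number of nonnegative paths from $0$ to
$j$ in $m$ steps is $D_m(j)=\frac{j+1}{m+1}\binom{m+1}{(m-j)/2}$. Thus
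\begin{equation}\label{ballot}
1\ge\frac{D_m(j)}{(j+1)D_m(0)}=\prod_{i=1}^{j/2}\frac{m/2+1-i}{m/2+1+i}
\ge1-\frac{j^2}m,\qquad
\lim_{m\to\infty}\frac{D_{m-2}(0)}{D_m(0)}=\frac14 .
\end{equation}

\paragraph{Monotonicity.}
For even $L$, let $\mu^L_t$ be the law at time $t$ of the process in which only
the sites of $(-L,L)$ are updated. This is a finite Markov chain with symmetric
rates. Each site is resampled at rate one, uniformly among its allowed values.
On a given window and time interval the chain agrees with $\xi_t$ once $L$ is
large, since it is shielded by sites without marks. We use three facts.

(i) The uniform law on nonnegative paths over an interval, with prescribed end
values, increases stochastically with the end values. This remains true if all
paths must be at most $k$ at a given site. To see this, run the two
corresponding chains from their lowest paths with the same marks. They stay
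ordered. Each is symmetric, and it is irreducible because every path can be
brought to the lowest one by downward flips.

(ii) The mass $\mu^L_t(\xi)$ is a nonincreasing function of $\xi$. By symmetry
of the rates, it is the probability that the chain started at $\xi$ is flat at
time $t$, and the chain is attractive.

(iii) The censoring inequality of Peres and Winkler (2013, Theorem 1.1): in a
finite monotone system started from its lowest configuration, if sites are
resampled in a prescribed order, then omitting some of the resamplings makes
the final configuration stochastically smaller. It applies here after
conditioning on the times of the marks.

Define, for even $k$ and for $s>0$,
\[
\psi_t(k)=\frac{t^{3/4}\,\P(\xi_t(0)=k)}{2(k+1)^2},\qquad
\psi(s)=\frac{\phi(s)}{s^2}.
\]

\begin{lemma}\label{mono}
The function $\psi_t$ is nonincreasing, and
$\limsup_{t\to\infty}\psi_t(0)\le\gamma$. If $k_tt^{-1/4}\to s>0$, then
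$\psi_t(k_t)\to\psi(s)$.
\end{lemma}

\proof
The ratio $\mu^L_t(\xi(0)=k)/D_L(k)^2$ is the average of $\mu^L_t(\xi)$ over
the paths with $\xi(0)=k$. By (i) and (ii) it is nonincreasing in $k$. Let
$L\to\infty$ and use \eqref{ballot} to get the first assertion.

In the same way, the average of $\mu_t^L(\xi)$ over $\{\xi(0)=\xi(2)=0\}$ is at
least its average over $\{\xi(0)=0,\ \xi(2)=2\}$. Therefore
\[
\frac{\mu^L_t(\xi(0)=\xi(2)=0)}{D_L(0)D_{L-2}(0)}\ge\frac{\mu^L_t(\xi(0)=0)}{D_L(0)^2}.
\]
In the limit, $\P(\xi_t(0)=0)\le4b_t$. With \eqref{bt} this is the second
assertion.

Let $0<r<r'$. By convergence in law, the average of $\psi_t(k)$ over the even
$k\in[rt^{1/4},r't^{1/4}]$, with weights $(k+1)^2$, tends to the average of
$\psi$ over $[r,r']$ with weight $s^2$. Take short intervals on either side of
$s$. The monotonicity of $\psi_t$ and the continuity of $\psi$ give the third
assertion.
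\qed

In particular $\psi$ is nonincreasing and $\psi(0+)\le\gamma$. For the opposite
inequality we let a piece of the interface reach equilibrium, and show that
this hardly changes the probability of a blocked corner. The cosine test
function in the proof is borrowed from Wilson (2004).

\begin{lemma}\label{zero}
$\psi(0+)\ge\gamma$.
\end{lemma}

\proof
Fix $t$ and a multiple $n$ of $4$. Let $\bar\xi_s$ be the process that starts
from $\xi_t$ and in which only the sites of $(-n,n)$ are updated. As
$s\to\infty$ it converges in law to a configuration $\bar\xi_\infty$. Given its
end values, $\bar\xi_\infty$ is uniform on $[-n,n]$. Applying (iii) and letting
$L\to\infty$, we obtain the stochastic inequalities
\begin{equation}\label{cens}
\xi_t\preceq\bar\xi_s\preceq\bar\xi_\infty,\qquad \bar\xi_s\preceq\xi_{t+s}.
\end{equation}
Put $\bar b_s(x)=\E\beta_x(\bar\xi_s)$, which is zero for even $x$. Since
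$\beta_x$ is nonincreasing, for odd $x$ we have $\bar b_s(x)\ge b_{t+s}$ and
$\bar b_\infty(x)\le b_t$.

We first bound $\bar b_\infty$ from below on average. Let
$\kappa(x)=\cos(\pi x/2n)$ and $\lambda=1-\cos(\pi/2n)$, so that
$\frac12\Delta\kappa=-\lambda\kappa$ and $\kappa(\pm n)=0$. With all sums
restricted to $|x|<n$, set
\[
F(s)=\sum_x\kappa(x)\big(\E\bar\xi_s(x)-m_0(t)\big),\qquad
\Sigma=\sum_{x\text{ odd}}\kappa(x).
\]
Since $\E\bar\xi_s(\pm n)=m_0(t)$, identity \eqref{lin} and summation by parts
give
\[
F'(s)=-\lambda F(s)+\sum_x\kappa(x)\bar b_s(x).
\]
Moreover $F(0)=(m_1(t)-m_0(t))\Sigma\ge0$, and $F(s)\le F(\infty)$ by
\eqref{cens}. So for every $s$,
\begin{equation}\label{low}
\sum_x\kappa(x)\bar b_\infty(x)=\lambda F(\infty)\ge\lambda F(s)
\ge(1-e^{-\lambda s})\,\Sigma\,b_{t+s}.
\end{equation}

Next we bound $\bar b_\infty$ from above near the center. Let $m=n/2$, and let
$x$ be odd with $|x-1|\le m$. Condition $\bar\xi_\infty$ on its values outside
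$(x-1-m,x-1+m)$ and on the event $\{\bar\xi_\infty(x-1)\le k\}$. By (i), the
conditional probability of $\{\beta_x=1\}$ is largest when both end values are
zero. In that case it equals
\[
\theta=\frac{D_m(0)D_{m-2}(0)}{\sum_{j\le k,\ j\text{ even}}D_m(j)^2}.
\]
Since $\beta_x=1$ forces height zero at $x-1$, we get from \eqref{cens}
\begin{equation}\label{up}
\bar b_\infty(x)\le\theta\,\P(\bar\xi_\infty(x-1)\le k)\le\theta\,\P(\xi_t(0)\le k).
\end{equation}

Now fix $\delta,\sigma>0$ with $2\sigma^2<\delta$. Let $t\to\infty$ with
$n\sim\delta t^{1/2}$, $s=\delta t$ and even $k\sim\sigma t^{1/4}$. By
\eqref{ballot} and $\sum_{j\le k,\ j\text{ even}}(j+1)^2\sim k^3/6$,
\[
\limsup_{t\to\infty}t^{3/4}\theta\le\frac3{2\sigma^3}\Big(1-\frac{2\sigma^2}\delta\Big)^{-2}.
\]
Also $\P(\xi_t(0)\le k)\to\int_0^\sigma\phi\le\psi(0+)\sigma^3/3$. The left
side of \eqref{up} does not depend on $\sigma$, so we may let $\sigma\to0$ to
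get
\[
\limsup_{t\to\infty}\ t^{3/4}\max_{|x-1|\le m}\bar b_\infty(x)\le\tfrac12\psi(0+).
\]
The odd sites with $|x-1|\le m$ carry a fraction of $\Sigma$ that tends to
$\alpha=1/\sqrt2$. At the other sites use $\bar b_\infty(x)\le b_t$. Since
$\lambda s\to\pi^2/(8\delta)$, \eqref{low} and \eqref{bt} yield
\[
\alpha\,\psi(0+)+(1-\alpha)\gamma\ge\big(1-e^{-\pi^2/(8\delta)}\big)(1+\delta)^{-3/4}\gamma .
\]
Let $\delta\to0$.
\qed

\noindent{\bf Proof of Theorem \ref{llt}.}
By Lemmas \ref{dens}, \ref{mono} and \ref{zero}, $\psi$ extends to a continuous
nonincreasing function on $[0,\infty)$ with $\psi(0)=\gamma$. It tends to zero
at infinity because $\phi$ is integrable. It is strictly positive because
$U\ge w(1,0)$ is unbounded. The functions $\psi_t$ are nonnegative and
nonincreasing. After rescaling they converge to $\psi$ at every $s>0$, and
$\limsup\psi_t(0)\le\psi(0)$. By monotonicity the convergence is uniform, which
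is \eqref{local}.
\qed

\section{Bounds on the constant}\label{s:const}

We complete the proof of Theorem \ref{main} by establishing \eqref{bounds}.

\paragraph{Lower bound.}
By Theorem \ref{llt}, $\P(U\le s)\le\gamma s^3/3$. With $r=(3/\gamma)^{1/3}$,
\[
\gamma=\E U\ge\int_0^r\big(1-\gamma s^3/3\big)\,ds=\tfrac34(3/\gamma)^{1/3}.
\]
Hence $\gamma^4\ge81/64$, that is, $\gamma\ge3/(2\sqrt2)$.

\paragraph{Upper bound.}
We compare with a stationary interface between two walls. Fix an integer
$H\ge3$, and let
\[
\omega(j)=\sin\frac{\pi(j+1)}H,\qquad \Lambda=2\cos\frac\pi H .
\]
Then $\omega(j-1)+\omega(j+1)=\Lambda\omega(j)$ and
$\omega(-1)=\omega(H-1)=0$. The sum of $\omega(j)^2$ over the even
$j\in[0,H-2]$ is $H/4$, and so is the sum over the odd ones. Hence there is a
probability measure $\nu$ on the paths of $\X$ bounded by $H-2$ under which
each such path on an interval $[x,y]$ has probability
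\[
\frac4H\,\omega(\xi(x))\,\omega(\xi(y))\,\Lambda^{-(y-x)} .
\]
This measure is invariant under even shifts. The weight of a path depends only
on its ends, so $\nu$ is reversible for the dynamics in which jumps above $H-2$
are suppressed too. From the formula and the symmetry
$\omega(j)=\omega(H-2-j)$,
\[
\int(\xi(0)+\xi(1))\,d\nu=H-2,\qquad
\nu(\xi(0)=\xi(2)=0)=\frac1H\tan^2\frac\pi H .
\]

Let $\xi''_t$ be the stationary process between the two walls. Let $\xi'_t$ be
the wall process with $\xi'_0=\xi''_0$, and use the same marks for $\xi$,
$\xi'$ and $\xi''$. Then $\xi'_t\ge\xi_t$ and $\xi'_t\ge\xi''_t$. Equations
\eqref{ode} hold for $\xi'$, and $\xi'_t(0)=\xi'_t(2)=0$ implies the same for
$\xi''_t$. Therefore
\[
m_0(t)+m_1(t)\le\E\big(\xi'_t(0)+\xi'_t(1)\big)\le H-2+\frac tH\tan^2\frac\pi H .
\]
Choosing $H\sim(3\pi^2t)^{1/4}$ gives $2\gamma\le\frac43(3\pi^2)^{1/4}$. Note
that this comparison alone proves $\E\xi_t(0)=O(t^{1/4})$.
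\qed

\section*{References}
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep2pt\parsep0pt}

\item A. Bensoussan, J.-L. Lions (1982) {\sl Applications of Variational
Inequalities in Stochastic Control.} North-Holland, Amsterdam.

\item J.-D. Deuschel, T. Nishikawa (2007) The dynamic of entropic repulsion.
{\sl Stochastic Process. Appl.} {\bf 117}, 575--595.

\item F. M. Dunlop, P. A. Ferrari, L. R. G. Fontes (2002) A dynamic
one-dimensional interface interacting with a wall. {\sl J. Stat. Phys.}
{\bf 107}, 705--727. arXiv:math/0103049.

\item A. M. Etheridge, C. Labb\'e (2015) Scaling limits of weakly asymmetric
interfaces. {\sl Comm. Math. Phys.} {\bf 336}, 287--336.

\item P. Faug\`ere, C. Labb\'e (2025) Dynamical interface above a hard wall and
reflected SPDE on the half-line. arXiv:2509.03328.

\item P. A. Ferrari, L. R. G. Fontes, B. M. Niederhauser, M. Vachkovskaia
(2004) The serial harness interacting with a wall. {\sl Stochastic Process.
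Appl.} {\bf 114}, 175--190.

\item N. Fournier, J. Printems (2010) Absolute continuity for some
one-dimensional processes. {\sl Bernoulli} {\bf 16}, 343--360.

\item T. Funaki, S. Olla (2001) Fluctuations for $\nabla\phi$ interface model
on a wall. {\sl Stochastic Process. Appl.} {\bf 94}, 1--27.

\item C. Labb\'e, B. Laslier, F. Toninelli, L. Zambotti (2024) Convergence of
dynamical stationary fluctuations. arXiv:2404.18803.

\item R. Lipowsky (1985) Nonlinear growth of wetting layers. {\sl J. Phys. A}
{\bf 18}, L585--L590.

\item D. Nualart, E. Pardoux (1992) White noise driven quasilinear SPDEs with
reflection. {\sl Probab. Theory Related Fields} {\bf 93}, 77--89.

\item Y. Otobe (2002) Stochastic reaction diffusion equations on an infinite
interval with reflection. {\sl Stoch. Stoch. Rep.} {\bf 74}, 489--516.

\item Y. Peres, P. Winkler (2013) Can extra updates delay mixing?
{\sl Comm. Math. Phys.} {\bf 323}, 1007--1016.

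\item D. B. Wilson (2004) Mixing times of lozenge tiling and card shuffling
Markov chains. {\sl Ann. Appl. Probab.} {\bf 14}, 274--325.

\item L. Zambotti (2004) Occupation densities for SPDEs with reflection.
{\sl Ann. Probab.} {\bf 32}, 191--215.

\item T. Zhang (2016) Lattice approximations of reflected stochastic partial
differential equations driven by space-time white noise. {\sl Ann. Appl.
Probab.} {\bf 26}, 3602--3629.

\end{list}
\end{document}
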